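# The flat cell formula for random partitions and its fluctuations: a proof without ergodic theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach and Ruf proved that the homogenized surface tension of a stationary energy on partitions can be computed on boxes of arbitrarily slowly diverging height, and they bounded all moments of the fluctuations of this formula. We give short, self-contained proofs of both theorems. The first follows from the parallelogram law and one covering argument, which treats cubes and flat boxes together. The second follows from a single application of the assumed variance inequality. The proofs also cover lattice-stationary media in irrational directions, and they halve the order of the moment required of the weight.

## 1. Setting and results

Let $d\ge2$, $n=d-1$, $c\ge1$, and let $\mathcal M\subset\mathbb R^m$ be finite. Let $\mathcal A_c$ be the class of Borel functions $g:\mathbb R^d\times\mathbb R^m\times\mathbb S^{d-1}\to[1/c,c]$ with $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$. For $U$ open and $u\in BV(U;\mathcal M)$, put
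$$E_g(u,U)=\int_{U\cap S_u}g(x,u^+-u^-,\nu_u)\,d\mathcal H^n .$$

Fix $a,b\in\mathcal M$. There are finitely many such pairs, so almost sure statements will hold for all of them simultaneously. Let $v=b$ on $\{x_d>0\}$ and $v=a$ elsewhere, and put
$$H=\{x_d=0\},\qquad R_{t,\ell}=(-\tfrac t2,\tfrac t2)^n\times(-\tfrac\ell2,\tfrac\ell2),\qquad Q_t=R_{t,t}.$$
For an isometry $\Phi$ of $\mathbb R^d$, a *competitor* on $\Phi R_{t,\ell}$ is an $\mathcal M$-valued $BV$ function equal to $v\circ\Phi^{-1}$ near the boundary. Define
$$X^\Phi_{t,\ell}(g)=t^{-n}\inf\{E_g(u,\Phi R_{t,\ell}):u\text{ a competitor}\},\qquad X_t^\Phi=X^\Phi_{t,t}.$$
For each unit vector $\nu$, fix an orthogonal matrix $O_\nu$ with $O_\nu e_d=\nu$. With the choice made in [BR], $X^{O_\nu}_{t,\ell}$ is the quantity called $X^{a,b,\nu}_{t,\ell}$ there.

A *random surface tension* is a jointly measurable family $g(\omega)\in\mathcal A_c$ on a complete probability space $(\Omega,\mathcal F,\mathbb P)$. The infima above are then random variables; the appendix recalls why. We use two hypotheses, which are Assumptions 1 and 2 of [BR].

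**(S)** There is a measure-preserving action $(\tau_z)_{z\in\mathbb R^d}$ with $g(\tau_z\omega,x,\cdot,\cdot)=g(\omega,x+z,\cdot,\cdot)$.

**(P)** There are $C_0>0$ and $0\le\pi\in L^1(0,\infty)$ such that, for every $F:\mathcal A_c\to\mathbb R$ with $F(g)$ measurable,
$$\operatorname{Var}F(g)\le C_0\,\mathbb E\int_0^\infty\!\!\int_{\mathbb R^d}\big(\partial^{\rm osc}_{B_{s+1}(x)}F(g)\big)^2\,dx\,(s+1)^{-d}\pi(s)\,ds .$$

Here $\partial_B^{\rm osc}F(g)$ is the oscillation of $F$ over the integrands that agree with $g$ outside $B$. As in [BR], we only use measurable upper bounds for it.

**Theorem A.** *Assume (S), and put $g_{\rm hom}(\omega,a,b,\nu)=\liminf_{t\to\infty}X_t^{O_\nu}(g(\omega))$.*

1. *Almost surely, $X_t^{O_\nu}\to g_{\rm hom}(\cdot,a,b,\nu)$ for all $\nu$.*
2. *The function $g_{\rm hom}$ is invariant under every $\tau_z$. It is deterministic if the action is ergodic.*
3. *For each $\nu$, almost surely, $X^{O_\nu}_{t,\ell}\to g_{\rm hom}(\cdot,a,b,\nu)$ as $t\ge\ell\to\infty$.*

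In part 3, one null set therefore serves for all choices of heights $\ell_t\le t$ with $\ell_t\to\infty$.

**Theorem B.** *Assume (P). There is $C=C(d,c,C_0,\|\pi\|_1)$ such that for all $\Phi$, all $p\ge1$ and all $t\ge\ell\ge1$,*
$$\mathbb E\big|X^\Phi_{t,\ell}-\mathbb EX^\Phi_{t,\ell}\big|^{2p}\le\big(Cp^2\,t^{1-d}\ell\big)^p\int_0^\infty(s+1)^{p(d-1)}\pi(s)\,ds .$$

### Previous work

Theorem A is [BR, Theorem 3.1]. Theorem B, with the larger factor $(s+1)^{2p(d-1)}$, is [BR, Theorem 3.3].

To prove Theorem A, Bach and Ruf construct a subadditive process for each height $\ell\in\mathbb N\cup\{\infty\}$ and apply the Akcoglu–Krengel theorem [AK] to each. They write the limits as infima of conditional expectations along dyadic cubes and then exchange two infima. For translation invariance and continuity in $\nu$ they refer to Cagnetti, Dal Maso, Scardia and Zeppieri [CDSZ]. Their fluctuation bound rests on the higher-moment inequality of Duerinckx and Gloria [DG, Proposition 1.10].

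The cube formulas in [CDSZ, BR2] and Morfe's related formula for diffuse interfaces [M, Theorem 2] also use the subadditive ergodic theorem. I know of no proof of Theorem A or B simpler than those in [BR].

### What is new

The proof below uses no ergodic theorem, additive or subadditive. It needs no limits at fixed height, no conditional expectations and no higher-moment inequality.

The idea is that the value of a flat box lies between the value of the full cube and an average over small cubes. We add the width of this interval to the average distance of the small cubes from their $L^2$ limit. Multiplied by area, the sum is a nonnegative superadditive function with small mean density. One covering argument shows that it is small at all scales at once.

There are also two gains in strength: the smaller power of $s+1$ in Theorem B, and the extension of Theorem A to $\mathbb Z^d$-stationary media (Section 5).

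The individual devices are classical. Step 1 of Section 3 adapts the uniform convexity proof of the mean ergodic theorem [B] to subadditive quantities. The covering argument comes from [W, AK]; see also [ArK]. The constructions in Section 2 are versions of those in [CDSZ, BR]. Applying a Poincaré inequality to powers is standard [AS, DG], as is centering at a median.

## 2. Cutting and pasting

This section is deterministic. We use two basic facts about $BV$ [AFP]: the energy is local, and pasting two partitions along the boundary of a box or ball gives a partition. An isometric change of coordinates preserves $\mathcal A_c$. We omit $\Phi$ when it is the identity.

For a box $R=z+R_{t,\ell}$ with $z\in H$, let $\alpha(R)=t^n$ be the area of $R\cap H$, and let $X(R)$ be its normalized infimum. Testing with $v$ gives $0\le X(R)\le c$.

Let $R_i\subset R$ be finitely many disjoint boxes of this form. Use a competitor in each $R_i$, and $v$ elsewhere. The pasting creates no new jumps, so
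$$\alpha(R)X(R)\le\sum_i\alpha(R_i)X(R_i)+c\Big(\alpha(R)-\sum_i\alpha(R_i)\Big).\tag{1}$$
In particular,
$$X_{t',\ell'}\le X_{t,\ell}+c\big(1-(t/t')^n\big)\qquad(t\le t',\ \ell\le\ell').\tag{2}$$
Write $\underline X^\Phi$ and $\overline X^\Phi$ for the lower and upper limits of $X^\Phi_{t,\ell}$ as $t\ge\ell\to\infty$. By (2), $\underline X^\Phi=\liminf_tX_t^\Phi$, and here $t$ may be restricted to the integers.

**Lemma 1 (moving the box).** *If $2h<\ell\le t$ and $|\Phi x-\Psi x|<h$ on $\overline{R_{t,\ell}}$, then*
$$X^\Psi_{t+2h,\ell+2h}\le X^\Phi_{t,\ell}+8nch/t .$$

*Proof.* Choose coordinates in which $\Psi$ is the identity. Put $R=R_{t,\ell}$ and $R^\pm=R_{t\pm2h,\ell\pm2h}$. Since $|\Phi^{-1}x-x|=|\Phi x-x|<h$ on $\overline R$, we have $R^-\subset\Phi R\Subset R^+$.

Extend a competitor on $\Phi R$ by $v$, obtaining a competitor on $R^+$. If $x\in\partial R$ and $|x_d|>h$, then $x_d$ and $(\Phi x)_d$ have the same sign, so the extension is constant near $\Phi x$. The additional jumps therefore lie in
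$$H\cap(R^+\setminus R^-)\quad\text{and}\quad\Phi\big(\partial R\cap\{|x_d|\le h\}\big).$$
Each set has area at most $4nh(t+2h)^{n-1}$. Divide the resulting energy bound by $(t+2h)^n$. ∎

The lemma has two consequences, valid for every $g\in\mathcal A_c$.

**(T)** *Translating $g$ changes neither $\underline X^\Phi$ nor $\overline X^\Phi$.* Indeed, translating $g$ by $y$ amounts to replacing $\Phi$ by $\Phi+y$. Apply the lemma in both directions with $h=|y|+1$.

**(R)** *Both $\liminf_tX_t^O$ and $\limsup_tX_t^O$ are continuous in the orthogonal matrix $O$.* Indeed, suppose $\theta=\sqrt d\,\|O-O'\|\in(0,\frac12)$. The lemma with $\ell=t$ and $h=\theta t$ gives $X^{O'}_{(1+2\theta)t}\le X_t^O+8nc\theta$, and $O,O'$ can be exchanged.

**Lemma 2 (changing the medium).** *If $g,g'\in\mathcal A_c$ agree outside a ball $B$ of radius $r$, then*
$$|X_{t,\ell}(g)-X_{t,\ell}(g')|\le C_1\min(1,r/t)^n,\qquad C_1=C_1(d,c).$$

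*Proof.* Given a competitor $u$, replace it by $v$ in $B$. The result $w$ is a competitor whose jumps in $\overline B$ lie in $\partial B\cup(H\cap B)$. Hence $E_{g'}(w,R_{t,\ell})\le E_g(u,R_{t,\ell})+C_1r^n$. Take infima, exchange $g$ and $g'$, and recall that $0\le X_{t,\ell}\le c$. ∎

## 3. Proof of Theorem A

The main point is that, for each orthogonal matrix $O$,
$$\underline X^O=\overline X^O\quad\text{almost surely.}\tag{3}$$
Hypothesis (S) survives an orthogonal change of coordinates, so we may take $O$ to be the identity. We regard $\mathbb Z^n$ as a subset of $H$. For $z\in\mathbb Z^n$ we have $X(z+R)=X(R)\circ\tau_z$.

### Step 1. The cubes converge in $L^2$

In this step $j,k,t$ are positive integers. Let $A_tF$ be the average of $F\circ\tau_z$ over the $t^n$ points of $\mathbb Z^n\cap[-t/2,t/2)^n$. This operator is a contraction of $L^2(\Omega)$.

For $t\ge k$, at least $(t-k)^n$ of the cubes $z+Q_k$ with $z\in\mathbb Z^n$ lie in $Q_t$. Split them into $k^n$ families according to $z$ modulo $k$. The cubes in one family are disjoint. Applying (1) to each family and averaging gives
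$$X_t\le A_tX_k+nck/t .$$

Fix $j,k$ and $z\in\mathbb Z^n$, and put $F=\frac12(X_j+X_k\circ\tau_z)$. Since $X_k$ is bounded, $A_t(X_k\circ\tau_z)=A_tX_k+O(1/t)$ uniformly on $\Omega$. Thus $0\le X_t\le A_tF+O(1/t)$, and so
$$\rho:=\limsup_{t\to\infty}\|X_t\|_2\le\|F\|_2 .$$
By the parallelogram law,
$$\|X_j-X_k\circ\tau_z\|_2^2\le2\|X_j\|_2^2+2\|X_k\|_2^2-4\rho^2 .$$
The right side has upper limit $0$ as $j,k\to\infty$. Taking $z=0$ shows that $X_k$ converges in $L^2$ to some $\gamma$. Taking general $z$ shows that $\gamma\circ\tau_z=\gamma$ almost surely.

### Step 2. Cubes and flat boxes converge almost surely

Fix an integer $k\ge1$ and $\varepsilon>0$. A *block* is a cube centered in $k\mathbb Z^n$ whose side is an odd multiple of $k$. A *cell* is a block of side $k$. The cells in a block $Q$ cover $Q\cap H$ up to a set of area zero. Summing over these cells $q$, define
$$D(Q)=k^n\sum_{q\subset Q}\big(X(q)+|X(q)-\gamma|\big)-\alpha(Q)X(Q).$$
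By the invariance of $\gamma$, the function $D$ is stationary under $k\mathbb Z^n$. By (1), it is nonnegative, and
$$\sum_iD(Q^i)\le D(Q)\quad\text{for disjoint blocks }Q^i\subset Q.\tag{4}$$
To obtain (4), apply (1) to the $Q^i$ together with the remaining cells of $Q$.

If $Q_t$ is a block and $k\le\ell\le t$, then (1) also gives
$$X_t\le X_{t,\ell}\le(k/t)^n\sum_{q\subset Q_t}X(q).$$
By the triangle inequality,
$$|X_{t,\ell}-\gamma|\le D(Q_t)/t^n.\tag{5}$$

Call a block $Q$ *bad* if $D(Q)>\varepsilon\,\alpha(Q)$. We claim that
$$\mathbb P(\text{some block centered at }0\text{ is bad})\le\frac{2\cdot3^n}{\varepsilon}\,\|X_k-\gamma\|_1.\tag{6}$$

Let $L$ be a positive multiple of $k$. Mark a cell if it is the central cell of a bad block of side at most $L$. By stationarity, all cells are marked with the same probability $p_L$.

Take a block $Q_t$, let $N$ be its number of marked cells, and choose one such bad block for each of them. All these blocks lie in $Q_{t+2L}$. Go through them in order of decreasing size, keeping each one that is disjoint from those already kept. The threefold dilates of the kept blocks $Q^i$ cover all $N$ marked cells. By (4),
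$$k^nN\le3^n\sum_i\alpha(Q^i)\le\frac{3^n}{\varepsilon}\sum_iD(Q^i)\le\frac{3^n}{\varepsilon}D(Q_{t+2L}).$$
Taking expectations of the two ends gives
$$t^np_L\le\frac{3^n}{\varepsilon}(t+2L)^n\big(\mathbb EX_k+\|X_k-\gamma\|_1-\mathbb EX_{t+2L}\big).$$
Divide by $t^n$ and let $t\to\infty$, so that $\mathbb EX_{t+2L}\to\mathbb E\gamma$. Then let $L\to\infty$. This proves (6).

Suppose that no block centered at $0$ is bad. Given real numbers $t\ge\ell\ge k$, choose consecutive odd multiples $t^-\le t\le t^+$ of $k$. By (2),
$$X_{t^+}-O(k/t)\le X_{t,\ell}\le X_{t^-,k}+O(k/t).$$
Now (5) gives $\gamma-\varepsilon\le\underline X\le\overline X\le\gamma+\varepsilon$.

Hence the event $\{\overline X-\underline X>2\varepsilon\}$ is contained in the event in (6), for every $k$. By Step 1 it is null. Since $\varepsilon$ was arbitrary, (3) follows.

### Step 3. Conclusion

Part 3 of the theorem is (3) with $O=O_\nu$.

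Let $\mathcal O$ be a countable dense set of orthogonal matrices. By (3), almost surely $X_t^O$ converges for every $O\in\mathcal O$. By (R), it then converges for every $O$. This is part 1.

By (T), each $\underline X^O$ is invariant under every $\tau_z$. If the action is ergodic, then outside one null set $\underline X^O$ is independent of $\omega$ for all $O\in\mathcal O$. By (R), the same holds for all $O$. This is part 2. ∎

## 4. Proof of Theorem B

Hypothesis (P) survives an isometric change of coordinates, so take $\Phi$ to be the identity and write $X=X_{t,\ell}$. If $\pi=0$, then $X$ is almost surely constant. Otherwise, after changing constants, we may assume $\int\pi=1$.

Put $r=s+1$. By Lemma 2, the oscillation of $X$ on $B_r(x)$ is at most $\delta=C_1\min(1,r/t)^n$. It vanishes unless $x\in R_{t+2r,\ell+2r}$, a set of volume $V=(t+2r)^n(\ell+2r)\ge r^d$. Since $\min(1,r/t)(t+2r)\le3r$ and $\ell+2r\le3\ell r$, we have
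$$\delta^2\le\delta^2Vr^{-d}\le3^dC_1^2\,\ell\,(r/t)^n=:\kappa(s)^2.\tag{7}$$
Let $K=\big(\int\kappa^{2p}\pi\,ds\big)^{1/(2p)}$, which we may assume finite. The theorem asserts that $\|X-\mathbb EX\|_{2p}\le CpK$.

Let $M$ be a median of $X$, and put
$$Y=X-M,\qquad Z=|Y|^p\operatorname{sign}Y,\qquad\Lambda=\|Y\|_{2p}<\infty.$$
Since $0$ is a median of $Z$, we have $|\mathbb EZ|\le\mathbb E|Z|\le\mathbb E|Z-\mathbb EZ|\le\sqrt{\operatorname{Var}Z}$. Therefore
$$\Lambda^{2p}=\mathbb EZ^2\le2\operatorname{Var}Z.$$

By the mean value theorem, the oscillation of $Z$ on $B_r(x)$ is at most $p(|Y|+\delta)^{p-1}\delta$. It vanishes for $x$ outside the same set of volume $V$. Apply (P) to $Z$ and use (7). Hölder's and Minkowski's inequalities for the probability measure $\mathbb P\otimes\pi(s)\,ds$ then give
$$\Lambda^{2p}\le2C_0p^2\,\mathbb E\int_0^\infty(|Y|+\kappa)^{2p-2}\kappa^2\,\pi\,ds\le2C_0p^2(\Lambda+K)^{2p-2}K^2.$$
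If $\Lambda>pK$, then $(\Lambda+K)^{2p-2}\le e^2\Lambda^{2p-2}$, and so $\Lambda\le e\sqrt{2C_0}\,pK$. Thus $\Lambda\le CpK$ in all cases. Finally, $\|X-\mathbb EX\|_{2p}\le2\Lambda$. ∎

## 5. Two consequences

The proofs of the main theorems are complete. We record two further results.

For $\mathbb Z^d$-stationary media, [BR] obtains part 3 of Theorem A in rational directions. In other directions, [BR, Corollary 4.3] gives a weaker statement, under (P) and a moment condition on $\pi$. Neither assumption is needed.

**Corollary C.** *Theorem A remains true if the action in (S) is only an action of $\mathbb Z^d$.*

*Proof.* We use the standard suspension. On the completed product $\Omega\times[0,1)^d$, put
$$\tilde g(\omega,y)=g(\omega,\cdot+y,\cdot,\cdot),\qquad\tilde\tau_z(\omega,y)=\big(\tau_{\lfloor y+z\rfloor}\omega,\ y+z-\lfloor y+z\rfloor\big).$$
Then $\tilde g$ satisfies (S), so (3) holds for $\tilde g$. By (T), neither side of (3) depends on $y$. By Fubini's theorem, (3) holds for $g$. Step 3 now applies unchanged. ∎

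The next statement contains [BR, Corollary 3.4], where the exponent $\beta$ is $1/d$.

**Corollary D.** *Assume (P) with $\pi(s)\le C_2e^{-s/C_2}$. Put $\beta=2/(d+1)$, $\sigma^2=t^{1-d}\ell$ and $X=X_{t,\ell}^{O_\nu}$. There is a constant $C$ such that, for all $\nu$ and all $t\ge\ell\ge1$,*
$$\mathbb E\exp\Big(\frac1C\Big|\frac{X-\mathbb EX}{\sigma}\Big|^\beta\Big)\le2.$$
*If (S) also holds with an ergodic action, then for each $\nu$ and each $\eta>0$,*
$$\limsup_{t\ge\ell\to\infty}\sigma^\beta\log\mathbb P(|X-g_{\rm hom}|>\eta)<0.$$

*Proof.* Let $W=|X-\mathbb EX|/\sigma$. Since $\int(s+1)^{np}\pi\,ds\le(Cp)^{np}$, Theorem B gives $\|W\|_{2p}\le Cp^{1/\beta}$. Hence $\mathbb EW^{\beta j}\le(Cj)^j\le(eC)^jj!$ for integers $j\ge1$. Summing the exponential series proves the first claim.

By Theorem A, $X\to g_{\rm hom}$ in probability and in mean. Together with Markov's inequality, this gives $\lambda>0$ such that, for all large $\ell$ and all $t\ge\ell$,
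$$\mathbb P(|X-g_{\rm hom}|>\eta)\le\min\big(\tfrac12,\,2e^{-2\lambda\sigma^{-\beta}}\big)\le e^{-\lambda\sigma^{-\beta}}.\qquad∎$$

## Appendix. Measurability of the infima

In [BR], this fact is part of the setting and is quoted from [CDSZ, Proposition A.1]. We recall the argument.

On a box $R$, the map $u\mapsto|Du|(U)$ is lower semicontinuous on $L^1(R)$ for every open $U\subset R$. So the competitors form a countable union of closed sets, and $|Du|$ is a Borel kernel on them. Let $b_n$ be the volume of the unit ball of $\mathbb R^n$. By rectifiability of $S_u$, for $|Du|$-almost every $x$,
$$J(u,x):=\lim_{j\to\infty}b_n^{-1}j^nDu(B_{1/j}(x))=(u^+-u^-)\otimes\nu_u .$$
This limit is Borel in $(u,x)$.

By its symmetry, $g$ is a measurable function $\hat g$ of $(\omega,x,\zeta\otimes\nu)$ for $\zeta\ne0$. Therefore
$$E_{g(\omega)}(u,R)=\int_R\hat g(\omega,x,J)\,|J|^{-1}\,d|Du|$$
is jointly measurable in $(\omega,u)$. The set $\{\inf_uE_{g(\omega)}(u,R)<\lambda\}$ is thus the projection onto $\Omega$ of a measurable subset of $\Omega\times L^1(R)$. Such a projection is measurable, because $\Omega$ is a complete probability space and $L^1(R)$ is Polish [CV, Theorem III.23].
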